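\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\displaystyle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title[Local limit of nonlocal free boundary problems]{The local limit of the nonlocal diffusion problem with free boundaries in one space dimension: optimal conditions and exact rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when, and how fast, the nonlocal diffusion problem with free boundaries approximates the Stefan type problem with random diffusion. Du and Ni obtained an approximation after modifying the nonlocal free boundary conditions, and conjectured that the modification is necessary. We disprove this conjecture. For every kernel $J$ with finite second moment, the unmodified problem with kernel $\frac1\ep J(\frac x\ep)$ converges, with an error of exact order $\int z^2\min\{\ep|z|,1\}J(z)\,dz$. This order is $\ep$ precisely when $J$ has finite third moment. No smoothness is required of the data. For arbitrary sequences of kernels and coefficients, we give a necessary and sufficient condition for convergence, with matching upper and lower error bounds for Lipschitz data.

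\bigskip
\noindent{\bf Key words:} Free boundary, Stefan problem, nonlocal diffusion, local limit, rate of convergence.

\noindent{\bf MSC2020 subject classifications:} 35K20, 35R35, 35R09.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Du and Lin \cite{DL}, the problem
\begin{equation}\label{loc}
\begin{cases}
v_t=dv_{xx}+f(t,x,v), & t>0,\ x\in(g(t),h(t)),\\
v(t,g(t))=v(t,h(t))=0, & t>0,\\
g'(t)=-\mu v_x(t,g(t)),\quad h'(t)=-\mu v_x(t,h(t)), & t>0,\\
-g(0)=h(0)=h_0,\quad v(0,\cdot)=v_0
\end{cases}
\end{equation}
has been a standard model for a species spreading through two sharp fronts. Its nonlocal counterpart, introduced in \cite{CDLL} and, for $f\equiv0$, in \cite{CQW}, is
\begin{equation}\label{non}
\begin{cases}
\dd u_t=D\Big[\int_{a(t)}^{b(t)}J(x-y)u(t,y)\,dy-u\Big]+f(t,x,u), & t>0,\ x\in(a(t),b(t)),\\
u(t,a(t))=u(t,b(t))=0, & t>0,\\
\dd a'(t)=-\nu\int_{a(t)}^{b(t)}\!\int_{-\infty}^{a(t)}J(x-y)u(t,x)\,dy\,dx, & t>0,\\[3mm]
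\dd b'(t)=\nu\int_{a(t)}^{b(t)}\!\int_{b(t)}^{\infty}J(x-y)u(t,x)\,dy\,dx, & t>0,\\
-a(0)=b(0)=h_0,\quad u(0,\cdot)=v_0 .
\end{cases}
\end{equation}
See \cite{DLZ,DN2} for its long-time dynamics. The constants $d,\mu,D,\nu,h_0$ are positive, and all densities are extended by zero to $x\in\R$. The following assumptions are in force throughout.
\begin{itemize}
\item $v_0\in C([-h_0,h_0])$, $v_0(\pm h_0)=0$, and $v_0>0$ in $(-h_0,h_0)$.
\item $f$ is continuous and locally Lipschitz in $u\ge0$, uniformly in $(t,x)$. Also $f(t,x,0)\equiv0$, and $f\le0$ when $u$ exceeds some $K_0>0$.
\item $J$ is continuous, bounded, nonnegative and even, with $J(0)>0$ and $\int_\R J=1$.
\end{itemize}

On a fixed domain, nonlocal diffusion with the kernel $J_\ep(x)=\frac1\ep J(\frac x\ep)$ approximates random diffusion as $\ep\to0$; see \cite{CER,SX}. The corresponding scaling of \eqref{non} is
\begin{equation}\label{scale}
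(D,\nu,J)\ \longmapsto\ \Big(\frac{dC_*}{\ep^2},\frac{\mu C_*}{\ep^2},J_\ep\Big),\qquad C_*:=\Big[\int_0^\infty z^2J(z)\,dz\Big]^{-1}.
\end{equation}
The closest earlier work is that of Du and Ni \cite{DN}. For $J$ supported in $[-1,1]$, they kept the diffusion term given by \eqref{scale}, but replaced the equation for $b'$ by
\begin{equation}\label{mod}
b'(t)=\frac{\mu C_0}{\ep^{3/2}}\int_{a(t)+\sqrt\ep}^{b(t)-\sqrt\ep}\!\int_{b(t)-\sqrt\ep}^{\infty}J_\ep(x-y)u(t,x)\,dy\,dx,\quad C_0:=\Big[\int_0^1zJ(z)\,dz\Big]^{-1},
\end{equation}
and the equation for $a'$ by its mirror image. They proved that this modified problem converges to \eqref{loc} if $v_0\in C^{2+\alpha}$, $v_0'(\pm h_0)\ne0$ and $f\in C^{\alpha,\alpha,1}$. If moreover $v_0\in C^{3+\alpha}$ and $f\in C^{1+\alpha}$, they obtained the rate $\ep^\gamma$ for every $\gamma<\min\{\alpha,\frac12\}$. They conjectured that the modification is necessary \cite[Remark 1.4 and Section 5]{DN}.

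Local limits are also known for a different nonlocal Stefan model, which has no sharp front law; see \cite{BCQ}, and \cite{CLZ} for an optimal condition on the kernel there. We know of no earlier convergence result for \eqref{non} itself.

We show that \eqref{non} needs no modification, and that its distance from \eqref{loc} is governed by the single number
\begin{equation}\label{delta}
\delta:=|D\sigma_2-d|+|\nu\sigma_2-\mu|+D\sigma_3,\qquad \sigma_k:=\int_0^\infty\min\{z,1\}^kJ(z)\,dz .
\end{equation}
Fix $T>0$. Let $M:=\max\{\max v_0,K_0\}$, and let $L$ be a Lipschitz constant of $f$ in $u\in[0,M]$. We write $\|\cdot\|$ for the supremum norm on $\R$, and put
\[
\cE(t):=\|u(t,\cdot)-v(t,\cdot)\|+|a(t)-g(t)|+|b(t)-h(t)|.
\]
By a \emph{modulus} we mean a continuous concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(r)\ge r$.

\begin{theorem}\label{T1}
{\rm(i)} There are positive constants $\delta_0,A,C$, depending only on $d,\mu,h_0,T,M,L$, with the following property. Let $\omega$ be a modulus of continuity for $v_0$, and for $f(t,\cdot,s)$ on $[-A,A]$ for all $(t,s)\in[0,T]\times[0,M]$. If $\delta\le\delta_0$, then for $t\in[0,T]$,
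\[
\|u(t,\cdot)-v(t,\cdot)\|\le C\omega(\delta),\qquad |a(t)-g(t)|+|b(t)-h(t)|\le C\omega(\delta)\sqrt t .
\]
{\rm(ii)} There is $c>0$, independent of $(D,\nu,J)$, such that
\[
\sup_{T/2\le t\le T}\cE(t)\ge c\min\{\delta,1\}.
\]
\end{theorem}

A modulus as in (i) always exists. Thus, along any sequence of triples $(D,\nu,J)$, \emph{the solutions of \eqref{non} converge uniformly on $[0,T]$ to that of \eqref{loc} if and only if $\delta\to0$}. If $v_0$ and $f$ are Lipschitz in $x$, the error has exact order $\delta$.

For the scaling \eqref{scale}, the exact order can be found without any Lipschitz condition in $x$.

\begin{theorem}\label{T2}
Suppose $\int_\R z^2J(z)\,dz<\infty$. Let $(u_\ep,a_\ep,b_\ep)$ solve \eqref{non} with the scaling \eqref{scale}, and set
\[
\rho(\ep):=C_*\int_0^\infty z^2\min\{\ep z,1\}J(z)\,dz .
\]
There are $c,C>0$ such that, for all small $\ep>0$,
\[
c\rho(\ep)\le\sup_{0<t\le T}\Big(\sqrt t\,\|u_\ep(t,\cdot)-v(t,\cdot)\|+|a_\ep(t)-g(t)|+|b_\ep(t)-h(t)|\Big)\le C\rho(\ep).
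\]
Moreover, $\sup_{[0,T]}\|u_\ep-v\|\le C\omega_0(\rho(\ep))$ for any modulus of continuity $\omega_0$ of $v_0$. In particular the convergence is uniform, and the factor $\sqrt t$ can be omitted if $v_0$ is Lipschitz.
\end{theorem}

Since $\rho(\ep)\to0$, the conjecture of \cite{DN} is false. The ratio $\rho(\ep)/\ep$ increases to $C_*\int_0^\infty z^3J(z)\,dz$ as $\ep\downarrow0$. So the error has exact order $\ep$ if and only if $J$ has finite third moment, which includes all kernels considered in \cite{DN}.

The method also improves the estimate for the modified problem.

\begin{theorem}\label{T3}
Suppose $J$ is supported in $[-1,1]$ and $v_0$ is Lipschitz. Then the solution of the modified problem described at \eqref{mod} satisfies $\sup_{[0,T]}\cE\le C\sqrt\ep$ for all small $\ep>0$.
\end{theorem}

We do not claim that this last rate is optimal.

\begin{remark}
Kernels of infinite variance may also be used. By Theorem \ref{T1}, some choice of $(D_\ep,\nu_\ep)$ makes the problem with kernel $J_\ep$ converge if and only if $\sigma_3(J_\ep)/\sigma_2(J_\ep)\to0$. With $V(r):=\int_0^\infty\min\{z,r\}^2J(z)\,dz$, this ratio equals
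\[
\frac32\Big(1-\int_0^1\frac{V(s/\ep)}{V(1/\ep)}\,ds\Big).
\]
Hence the condition is that $V$ be slowly varying, that is, that $J$ lie in the domain of attraction of the normal law. For $J(z)\sim c|z|^{-3}$ and Lipschitz data, the best choice gives an error of exact order $1/|\ln\ep|$.
\end{remark}

\begin{remark}
The factor $\sqrt t$ in Theorem \ref{T2} cannot be omitted in general. Take $f\equiv0$, $J$ with compact support, and $v_0=1+|x|^\alpha$ near $0$, where $0<\alpha<1$. At time $t=\beta\ep^2$ we have $v(t,0)\ge1+c\beta^{\alpha/2}\ep^\alpha$ for small $\ep$. On the other hand $u_\ep(t,0)\le1+C\beta\ep^\alpha$, because the jump process behind \eqref{non} has made on average $dC_*\beta$ jumps, each of size $O(\ep)$. For small fixed $\beta$, the error is therefore at least $c'\ep^\alpha$.
\end{remark}

Section 2 reduces the upper bounds to estimates for a linear problem, and ends with an outline of the strategy. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5, respectively.

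\section{Preparations}

Rescaling time divides $d,\mu,D,\nu,f$ and $\delta$ by $d$, so we assume $d=1$ from now on. We write
\[
\lambda:=1/\mu,\qquad\hat\lambda:=D/\nu,\qquad I(t):=(a(t),b(t)),\qquad f(u):=f(t,x,u(t,x)).
\]
Spatial integrals without limits are over $\R$. In this section and in the proof of Theorem \ref{T1}(i), constants depend only on $\mu,h_0,T,M,L$ and on the constant $A$ introduced below.

By \cite[Theorem 2.1]{CDLL}, problem \eqref{non} has a unique global solution. It satisfies $0<u\le M$ in $I(t)$, $a,b\in C^1([0,T])$ and $a'<0<b'$.

For \eqref{loc}, we understand that $g,h\in C([0,T])\cap C^1((0,T])$, that $v$ is continuous, and that $v\in W^{1,2}_p$ for all $p<\infty$ up to the lateral boundary, away from $t=0$. Then $0<v\le M$ in $(g(t),h(t))$, and $g'<0<h'$ by the Hopf lemma. As $h'\ge0$, the function $Me^{Lt}\erf\big(\frac{h(t)-x}{2\sqrt t}\big)$ is an upper solution. This and its mirror image give
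\begin{equation}\label{vb}
v\le Ct^{-1/2}\min\{x-g(t),h(t)-x\}\ \text{ in }(g(t),h(t)),\qquad |g'|+|h'|\le Ct^{-1/2}.
\end{equation}
Existence for smooth $f$ is proved in \cite{DDL}. It follows for our $f$ by smoothing, since \eqref{vb} and the resulting $L^p$ estimates do not involve the smoothness of $f$. Uniqueness is the case $\eta=0$ of Proposition \ref{stab} below.

Let $\nabla_z^2\phi(x):=\phi(x+z)+\phi(x-z)-2\phi(x)$, and let $m(dz):=Dz^2J(z)\,dz$ on $(0,1]$. For bounded continuous $\phi$, define
\[
\cL\phi:=D(J*\phi-\phi),\qquad \cK\phi:=\int_0^1k_z*\phi\ m(dz),\qquad\cF\phi:=D\int_1^\infty J(z)\nabla_z^2\phi\,dz,
\]
where $k_z(y):=z^{-2}(z-|y|)_+$. Since $(k_z*\phi)''=z^{-2}\nabla_z^2\phi$, we have
\[
\cL\phi=\int_0^1z^{-2}\nabla_z^2\phi\ m(dz)+\cF\phi=(\cK\phi)''+\cF\phi.
\]
From \eqref{delta},
\begin{equation}\label{m}
\big|m((0,1])-1\big|\le\delta,\qquad\int_0^1z\,m(dz)+D\int_1^\infty J\le\delta .
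\end{equation}
Hence, for $\delta\le1$,
\begin{equation}\label{K}
\|\cK\phi\|\le2\|\phi\|,\qquad\|\cK\phi-\phi\|\le\delta(\|\phi\|+\Lip\phi),\qquad\|\cF\phi\|\le4\delta\|\phi\|.
\end{equation}

Outside $I(t)$ we have $\cL u=DJ*u\ge0$. The free boundary conditions in \eqref{non} read
\begin{equation}\label{flux}
\int_{b(t)}^\infty\cL u\,dx=\hat\lambda b'(t),\qquad\int_{-\infty}^{a(t)}\cL u\,dx=-\hat\lambda a'(t).
\end{equation}
By the symmetry of $\cL$,
\begin{equation}\label{bal}
\frac d{dt}\int\phi u=\int u\,\cL\phi+\int\phi f(u)-\int_{\R\setminus I(t)}\phi\,\cL u .
\end{equation}
The case $\phi\equiv1$ is the mass balance used in \cite{CQW,DN}.

Fix a smooth function $\zeta:\R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Given $0\le s<t\le T$, choose
\[
\ell=h_0\sqrt{(t-s)/T},\qquad\phi(x)=\zeta\big((x-b(s))/\ell\big).
\]
At all times in $[s,t]$, $\phi=1$ to the right of $I$ and $\phi=0$ to the left of $I$. So \eqref{flux} and \eqref{bal} give the exact identity
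\begin{equation}\label{id}
\Big[\int\phi u+\hat\lambda b\Big]_s^t=\int_s^t\!\!\int\big(\phi''\cK u+u\,\cF\phi+\phi f(u)\big).
\end{equation}

We call a family $I(t)=(a(t),b(t))$ \emph{admissible}, with constant $A\ge2$, if $a,b$ are $C^1$, $a'<0<b'$, and
\[
2h_0\le b-a\le A,\qquad|a(t)-a(s)|+|b(t)-b(s)|\le A\sqrt{|t-s|}.
\]

\begin{lemma}\label{adm}
There are $\delta_0\in(0,\frac1{16}]$ and $A$ such that, if $\delta\le\delta_0$, then $|\hat\lambda-\lambda|\le C\delta$ and the intervals $I(t)$ of \eqref{non} are admissible.
\end{lemma}

\begin{proof}
The first claim follows from $\hat\lambda=D\sigma_2/(\nu\sigma_2)$, and we may assume $\hat\lambda\ge\lambda/2$. Taking $\phi\equiv1$ in \eqref{bal} gives $\frac d{dt}[\int u+\hat\lambda(b-a)]\le L\int u$. Hence $\int u+b-a\le C$. In \eqref{id} we have $\int\phi u(s,\cdot)\le M\ell$, and the inner integral on the right is at most $C/\ell$. Therefore $b(t)-b(s)\le C\sqrt{t-s}$. The proof for $a$ is the same.
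\end{proof}

Let $I(t)$ be admissible, and let $X_s$ be the space of continuous functions on $\R$ that vanish outside $I(s)$. For $\phi\in X_s$, let $P_{s,t}\phi$ and $Q_{s,t}\phi$ be the solutions of
\[
p_t=p_{xx}\qquad\text{and}\qquad q_t=\cL q\qquad(t>s,\ x\in I(t)),
\]
respectively, which vanish outside $I(t)$ and equal $\phi$ at time $s$. The second is obtained by Picard iteration in $q(t)=\phi+\int_s^t\chi_{I(\tau)}\cL q(\tau)\,d\tau$. Both equations obey the comparison principle, so $P_{s,t}$ and $Q_{s,t}$ are contractions from $X_s$ to $X_t$. We set
\[
E_{s,t}:=Q_{s,t}-P_{s,t}.
\]
Admissibility is preserved by shifting the origin of time, so in proofs we may take $s=0$.

\begin{lemma}\label{heat}
Let $\phi\in X_0$ and $p(t,\cdot)=P_{0,t}\phi$. Then
\[
\Lip p(t,\cdot)\le\min\{\Lip\phi,\ C\|\phi\|/\sqrt t\}.
\]
If $x\in I(t)$ and $r:=\min\{\sqrt t,\,x-a(t),\,b(t)-x,\,1\}$, then
\[
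|\partial_y^kp(t,y)|\le Cr^{1-k}\Lip\phi\qquad\text{for }|y-x|\le r/4,\ k=2,4.
\]
\end{lemma}

\begin{proof}
Let $N=\Lip\phi$. Comparison gives $|p|\le N\min\{x-a(t),b(t)-x\}$. Applying the maximum principle to $p(t,x+y)-p(t,x)$ then gives $\Lip p\le N$.

By admissibility, $p$ solves the heat equation in the cylinder
\[
\big(t-r^2/(4A^2),\,t\big]\times(x-r/2,\,x+r/2).
\]
Interior estimates for $p_x$ give the bounds for $k=2,4$. Finally, the barriers used for \eqref{vb} show that $|p|\le Cr\|\phi\|/\sqrt t$ in this cylinder. The interior gradient estimate yields $|p_x(t,x)|\le C\|\phi\|/\sqrt t$.
\end{proof}

We compare $u$ and $v$ through the solution $w$ of the local equation in the nonlocal domain:
\begin{equation}\label{w}
w_t=w_{xx}+f(t,x,w)\ \text{ in }I(t),\qquad w=0\ \text{ outside }I(t),\qquad w(0,\cdot)=v_0 .
\end{equation}
We have $0<w\le M$ in $I(t)$, and $w$ obeys the analogue of the first bound in \eqref{vb}. Its cumulative boundary fluxes
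\[
G(t):=\int_0^tw_x(s,a(s))\,ds,\qquad H(t):=-\int_0^tw_x(s,b(s))\,ds
\]
are therefore finite. The next result says that \eqref{loc} is stable under errors in the integrated Stefan conditions.

\begin{proposition}\label{stab}
Let $a,b\in C([0,T])\cap C^1((0,T])$ satisfy $a'\le0\le b'$ and $|a+h_0|+|b-h_0|\le A\sqrt t$, and let $w$ solve \eqref{w}. Suppose that, for some $\theta\in\{0,1\}$ and $\eta\ge0$,
\begin{equation}\label{def}
|G+\lambda(a+h_0)|+|H-\lambda(b-h_0)|\le\eta t^{\theta/2}\quad\text{on }(0,T].
\end{equation}
Then $|a-g|+|b-h|+\sqrt t\,\|w-v\|\le C\eta t^{\theta/2}$ on $(0,T]$.
\end{proposition}

\begin{proof}
{\bf Step 1.} We estimate the fronts. Let $I_*(t):=I(t)\cap(g(t),h(t))$, $F(t):=\int_0^t\int|f(w)-f(v)|$, and
\[
Z(t,x):=\int_x^\infty(w-v)(t,y)\,dy+H(t)-\lambda(h(t)-h_0).
\]
Then $Z(0,\cdot)=0$, $Z_x=v-w$, and $Z$ is constant in $x$ near $+\infty$ and near $-\infty$. The last two terms of $Z$ cancel the boundary fluxes, so
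\[
Z_t-Z_{xx}=\int_x^\infty[f(w)-f(v)]\,dy\quad\text{in }I_*(t).
\]
The mass balance $\int w+G+H=\int v_0+\int_0^t\int f(w)$, its analogue for $v$, and \eqref{def} give
\begin{equation}\label{Zinf}
\begin{aligned}
|Z(t,\infty)-\lambda(b-h)|&\le\eta t^{\theta/2},\\
|Z(t,-\infty)-\lambda(a-g)|&\le\eta t^{\theta/2}+F(t).
\end{aligned}
\end{equation}

We claim that $|Z(t,\cdot)|\le\eta t^{\theta/2}+F(t)$. Suppose the upper bound fails at time $t$. For small $\kappa>0$, the maximum of $Z(s,x)-F(s)-\kappa s$ over $[0,t]\times\R$ then exceeds $\eta t^{\theta/2}$. It is attained at some $(s,x)$ with $s>0$, and the equation for $Z$ shows that $x\notin I_*(s)$. The remaining positions are excluded as follows, everything being evaluated at time $s$.
\begin{itemize}
\item If $b\le h$, then $Z$ is nondecreasing on $[b,\infty)$, so $Z\le\eta s^{\theta/2}$ there by \eqref{Zinf}.
\item If $b>h$, then $Z_x=-w<0$ on $[h,b)$ and $Z$ is constant on $[b,\infty)$. So $Z$ has no maximum point in $[h,\infty)$.
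\item If $a\le g$, then $Z$ is nonincreasing on $(-\infty,g]$, so $Z\le\eta s^{\theta/2}+F(s)$ there by \eqref{Zinf}.
\item If $a>g$, then $Z$ is constant on $(-\infty,g]$ and $Z_x=v>0$ on $(g,a]$. So $Z$ has no maximum point in $(-\infty,a]$.
\end{itemize}
This contradiction proves the upper bound. The lower bound follows by exchanging the roles of $v$ and $w$. Now \eqref{Zinf} yields
\begin{equation}\label{front}
\lambda(|a-g|+|b-h|)\le4\eta t^{\theta/2}+3F(t).
\end{equation}

{\bf Step 2.} We close the estimate. Let
\[
\Lambda(t):=\sup_{0<s\le t}s^{-\theta/2}(|a-g|+|b-h|)(s),
\]
which is finite by \eqref{vb}. For $s\le t$, the boundary bounds on $v$ and $w$ give $|w-v|\le C\Lambda(t)s^{(\theta-1)/2}$ outside $I_*(s)$. The end points of $I_*(s)$ lie within $C\sqrt s$ of $\pm h_0$. Inside $I_*(s)$, we may therefore compare $\pm(w-v)$ with
\[
C\Lambda(t)e^{Ls}\ \text{ if }\theta=1,\qquad C\Lambda(t)e^{Ls}s^{-1/2}\sum_\pm e^{-(x\pm h_0)^2/(4s)}\ \text{ if }\theta=0 .
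\]
It follows that $\|(w-v)(t,\cdot)\|\le C\Lambda(t)t^{(\theta-1)/2}$. Inserting this into \eqref{front} gives
\[
\Lambda(t)\le C\eta+C\int_0^t\Lambda(s)s^{-1/2}ds,
\]
and Gronwall's inequality gives $\Lambda\le C\eta$.
\end{proof}

\begin{proposition}\label{red}
Let $(u,a,b)$ solve \eqref{non} with $\delta\le\delta_0$, and let $w$ solve \eqref{w}. Suppose that, for some $\theta\in\{0,1\}$ and $\eta\ge\delta$,
\begin{equation}\label{hyp}
\|u-w\|+\|\cK w-w\|\le\eta t^{(\theta-1)/2}\quad\text{on }(0,T].
\end{equation}
Then $|a-g|+|b-h|+\sqrt t\,\|u-v\|\le C\eta t^{\theta/2}$ on $(0,T]$.
\end{proposition}

\begin{proof}
Fix $t$, and take $\phi$ as in \eqref{id} with $s=0$. Integrating \eqref{w} against $\phi$ gives
\[
\Big[\int\phi w+H\Big]_0^t=\int_0^t\!\!\int\big(\phi''w+\phi f(w)\big).
\]
Subtract this from \eqref{id}. The function $\phi\,(u-w)(t,\cdot)$ is supported in an interval of length $C\sqrt t$, and $\int|\phi''|\le C/\sqrt t$. Hence
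\begin{align*}
|\hat\lambda(b(t)-h_0)-H(t)|\le{}&C\sqrt t\,\|(u-w)(t,\cdot)\|+\frac C{\sqrt t}\int_0^t\|\cK u-w\|\,ds\\
&+C\delta t+C\int_0^t\|u-w\|\,ds .
\end{align*}
By \eqref{K} and \eqref{hyp}, the right side is at most $C\eta t^{\theta/2}$. By Lemma \ref{adm}, replacing $\hat\lambda$ by $\lambda$ costs at most $C\delta\sqrt t$. The same argument applies to $a$ and $G$. So \eqref{def} holds with $C\eta$ in place of $\eta$, and Proposition \ref{stab} applies.
\end{proof}

To verify \eqref{hyp}, we use Duhamel's formula:
\begin{align}
w(t)&=P_{0,t}v_0+\int_0^tP_{s,t}f(w(s))\,ds,\label{D1}\\
(u-w)(t)&=E_{0,t}v_0+\int_0^tE_{s,t}f(w(s))\,ds+\int_0^tQ_{s,t}[f(u(s))-f(w(s))]\,ds.\label{D2}
\end{align}
By Lemma \ref{heat}, the integral in \eqref{D1} has Lipschitz constant at most $C$. Together with \eqref{K}, this gives
\begin{equation}\label{Kw}
\Lip w(t,\cdot)\le C/\sqrt t,\qquad\|(\cK w-w)(t,\cdot)\|\le\|(\cK-1)P_{0,t}v_0\|+C\delta .
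\end{equation}

{\bf Strategy:} A pointwise comparison of the two front laws would require the profile of $u$ in its boundary layer. The identity \eqref{id} avoids this, since it expresses the position of the front through integrals of $u$. By Proposition \ref{red} and \eqref{D2}, the upper bounds now reduce to estimates for the linear operator $E_{s,t}$. We estimate it on Lipschitz functions in Section 3 and on bounded functions in Section 4. The lower bound comes from Green's identity for time integrals of $u$ and $v$, the latter being the classical transform of Duvaut \cite{Duv}.

\section{Proof of Theorem \ref{T1}}

Part (i) rests on the following linear estimate.

\begin{proposition}\label{lin}
Let $I(t)$ be admissible and $\delta\le\frac1{16}$. If $\phi\in X_s$ satisfies $|\phi(x)-\phi(y)|\le N(|x-y|+\delta)$ for all $x,y$, then
\[
\|E_{s,t}\phi\|+\|(\cK-1)P_{s,t}\phi\|\le CN\delta .
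\]
\end{proposition}

{\bf Proof of Theorem \ref{T1}(i)} (assuming Proposition \ref{lin}): By concavity, $\omega(r)\le\delta^{-1}\omega(\delta)(r+\delta)$. So Proposition \ref{lin} applies to $v_0$ with $N=\omega(\delta)/\delta$. Since $I(s)\subset[-A,A]$, it also applies to $f(w(s))$ with $N=\omega(\delta)/\delta+C/\sqrt s$, by \eqref{Kw}. From \eqref{D2},
\[
\|(u-w)(t)\|\le C\omega(\delta)+L\int_0^t\|(u-w)(s)\|\,ds .
\]
Gronwall's inequality and \eqref{Kw} give \eqref{hyp} with $\theta=1$ and $\eta=C\omega(\delta)$. Proposition \ref{red} completes the proof. \hfill$\Box$
\medskip

The proof of Proposition \ref{lin} uses a barrier modelled on the superharmonic functions of Denisov and Wachtel for killed random walks \cite[Section 8.1]{DW}. See also \cite{DTW} for a Berry--Esseen inequality on a fixed half-line. For $r>0$, define
\[
\Theta(r):=\frac1r\int_0^1\min\Big\{1,\frac{z^2}{r^2}\Big\}m(dz)+\frac\delta r\min\Big\{1,\frac1{r^2}\Big\}.
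\]
This function is continuous and decreasing. By \eqref{m},
\begin{equation}\label{Th}
\Theta(1)\le2\delta,\qquad\int_0^\infty r\Theta(r)\,dr=2\int_0^1z\,m(dz)+2\delta\le4\delta .
\end{equation}

\begin{lemma}\label{bar}
The function $B(r):=\int_0^\infty\min\{r_+,\xi\}\Theta(\xi)\,d\xi$ is continuous and nondecreasing on $\R$, and $0\le B\le4\delta$. If $\delta\le\frac1{16}$, then
\[
\cL B(r)\le-\tfrac14\Theta(r)+\delta\qquad\text{for }r\ge32\delta .
\]
\end{lemma}

\begin{proof}
The first assertions follow from \eqref{Th}. On $(0,\infty)$ we have $B''=-\Theta$ and $B'(r)=\int_r^\infty\Theta\le4\delta/r$. Let $r\ge32\delta$. For $z\le r$, the monotonicity of $\Theta$ gives
\[
\nabla_z^2B(r)=-\int_{-z}^z(z-|y|)\Theta(r+y)\,dy\le-\tfrac12z^2\Theta(r).
\]
For $z>r$ we have $B(r-z)=0$, so $\nabla_z^2B(r)\le zB'(r)\le z/8$. Moreover,
\[
m(\{z\le r\})\ge1-\delta-\frac\delta r\ge\frac34,\qquad\int_{\{z>r\}}\frac{m(dz)}z\le\Theta(r),\qquad\|\cF B\|\le16\delta^2\le\delta .
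\]
Thus $\cL B(r)\le-\frac38\Theta(r)+\frac18\Theta(r)+\delta$.
\end{proof}

{\bf Proof of Proposition \ref{lin}:} We take $s=0$ and $N=1$.

{\bf Step 1.} We reduce to Lipschitz data. If $\psi$ is the positive or negative part of $\phi$, then $\psi^*(x):=\inf_y[\psi(y)+|x-y|]$ is $1$-Lipschitz, and $0\le\psi^*\le\psi\le\psi^*+\delta$. The operators $P$, $Q$ and $\cK$ are uniformly bounded, so we may assume $\Lip\phi\le1$. The bound on $(\cK-1)P_{0,t}\phi$ then follows from \eqref{K} and Lemma \ref{heat}.

{\bf Step 2.} We estimate the consistency error. Put $a^*=a-32\delta$ and $b^*=b+32\delta$. Let $p$ solve the heat equation in the admissible family $(a^*(t),b^*(t))$, with initial value $\phi$ and zero exterior values. By Lemma \ref{heat}, $\Lip p\le1$. Hence $|p|\le32\delta$ outside $I(t)$, and the maximum principle gives $\|p-P_{0,t}\phi\|\le32\delta$.

Let $x\in I(t)$ and $r=\min\{\sqrt t,\,x-a^*,\,b^*-x,\,1\}$. Then
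\[
|z^{-2}\nabla_z^2p-p_{xx}|\le Cr^{-1}\min\{1,z^2/r^2\}.
\]
For $z\le r/4$, this follows from Taylor's formula and $|\partial_x^4p|\le Cr^{-3}$. For $z>r/4$, it follows from $|\nabla_z^2p|\le2z$ and $|p_{xx}|\le C/r$. We integrate against $m$. By \eqref{m} and \eqref{K}, the remaining terms $(m((0,1])-1)p_{xx}$ and $\cF p$ are $O(\delta/r)$. Thus $|\cL p-p_{xx}|\le C\Theta(r)$, and so
\begin{equation}\label{cons}
|\cL p-p_t|\le C_1\big[\delta+\Theta(\sqrt t)+\Theta(x-a^*)+\Theta(b^*-x)\big]\quad\text{in }I(t).
\end{equation}

{\bf Step 3.} We apply the comparison principle. Assume $C_1\ge4$, and set
\[
\Psi:=C_1\Big[9\delta(1+t)+\int_0^t\Theta(\sqrt s)\,ds+4B(x-a^*(t))+4B(b^*(t)-x)\Big].
\]
By \eqref{Th}, $32\delta\le\Psi\le C\delta$. The two terms containing $B$ are nondecreasing in $t$, because $I(t)$ expands. For $x\in I(t)$, their arguments exceed $32\delta$. So Lemma \ref{bar} shows that $\Psi_t-\cL\Psi$ is at least the right side of \eqref{cons}. The function $Q_{0,t}\phi-p$ vanishes at $t=0$, and is bounded by $32\delta$ outside $I(t)$. Hence $|Q_{0,t}\phi-p|\le\Psi\le C\delta$, and the proposition follows. \hfill$\Box$
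\medskip

{\bf Proof of Theorem \ref{T1}(ii):} Let $e:=\sup_{[T/2,T]}\cE$. Constants may now depend on $(v,g,h)$, but not on $(D,\nu,J)$. It suffices to prove that $\delta\le Ce$ when $e$ is smaller than such a constant.

By the Hopf lemma and the continuity of $v_x$, there are $k>0$, $r_0\in(0,\frac12)$ and $t_1\in(T/2,T)$ such that, for $t\in[t_1,T]$,
\begin{equation}\label{hopf}
h(t)>h(T)-r_0,\qquad v_x(t,\cdot)\le-k\ \text{ on }[h(T)-3r_0,h(t)),
\end{equation}
and such that the mirror statement holds at $g$. Fix $t_2$ and $t_3$ with $t_1<t_2<t_3<T$.

{\bf Step 1.} We show that $\hat\lambda=\lambda+O(e)$. The mass balances for $u$ and $v$ give
\[
\hat\lambda\,[b-a]_{t_1}^T=\lambda\,[h-g]_{t_1}^T+O(e).
\]
Since $[b-a]_{t_1}^T=[h-g]_{t_1}^T+O(e)$ and $[h-g]_{t_1}^T>0$, the claim follows.

{\bf Step 2.} We show that $D\sigma_3\le Ce(1+D\sigma_2)$. Let $U_1=\int_{t_1}^{t_2}u\,dt$ and $U_2=\int_{t_2}^Tu\,dt$, and define $V_1,V_2$ in the same way from $v$. Integrating the equations in time gives, on $\R$,
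\[
\cL U_1=[u]_{t_1}^{t_2}-\int_{t_1}^{t_2}f(u)\,dt+n,\qquad V_1''=[v]_{t_1}^{t_2}-\int_{t_1}^{t_2}f(v)\,dt+\lambda\chi_W,
\]
where
\[
n:=\int_{t_1}^{t_2}\chi_{\R\setminus I(t)}\,\cL u\,dt\ge0,\qquad W:=(g(t_2),g(t_1))\cup(h(t_1),h(t_2)).
\]
Analogous formulas hold for $\cL U_2$ and $V_2''$. Their last terms vanish wherever $U_1>0$ and $V_1>0$, respectively. Subtracting the identities
\[
\int U_2\,\cL U_1=\int U_1\,\cL U_2,\qquad\int V_2V_1''=\int V_1V_2''
\]
therefore gives $\int U_2n=\lambda\int_WV_2+O(e)$. By \eqref{flux} and Step 1, $\int n\le C$. Hence
\[
\int V_2\,n=\hat\lambda\int_{I(t_2)\setminus I(t_1)}V_2+O(e).
\]
Using \eqref{flux} again, we rewrite this as
\begin{equation}\label{green}
\int_{t_1}^{t_2}\Big\{\int_b^\infty[V_2(b)-V_2(y)]\cL u\,dy+\int_{-\infty}^a[V_2(a)-V_2(y)]\cL u\,dy\Big\}dt=O(e).
\end{equation}

By \eqref{hopf}, $V_2'\le0$ on $[h(T)-3r_0,\infty)$, and $V_2'\le-k(T-t_3)$ on $[h(T)-3r_0,h(t_3)]$. For $t\in[t_1,t_2]$ and small $e$,
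\[
h(T)-2r_0\le b(t)\le\tfrac12\big(h(t_2)+h(t_3)\big).
\]
Thus $V_2(b)-V_2(y)\ge c\min\{y-b,1\}$ for $y\ge b$. In the same way, the second inner integral in \eqref{green} is nonnegative.

From \eqref{hopf} we also get $u(t,b-s)\ge ks-(k+1)e$ for $0\le s\le r_0$. Write $\bar z=\min\{z,1\}$. Keeping only $s\le r_0\bar z$ below, we obtain
\begin{align*}
\int_b^\infty\min\{y-b,1\}\cL u\,dy&=D\int_0^\infty J(z)\int_0^z\min\{z-s,1\}\,u(t,b-s)\,ds\,dz\\
&\ge D\int_0^\infty J(z)\,\frac{\bar z}2\int_0^{r_0\bar z}[ks-(k+1)e]\,ds\,dz\\
&\ge cD\sigma_3-CeD\sigma_2 .
\end{align*}
Together with \eqref{green}, this completes Step 2.

{\bf Step 3.} We estimate $D\sigma_2-1$. The function $v(T,\cdot)$ is not affine on $(g(T),h(T))$. So there are $t_4\in(T/2,T)$ and $\phi\in C_c^\infty((g(t_4),h(t_4)))$ with
\[
\Pi:=\int_{t_4}^T\!\!\int v\phi''\ne0 .
\]
For small $e$, the support of $\phi$ lies in $I(t_4)$. Then \eqref{bal} and the equation for $v$ give $\int_{t_4}^T\int u\,\cL\phi=\Pi+O(e)$. By Taylor's formula, $\|\cL\phi-D\sigma_2\phi''\|\le CD\sigma_3$. Hence
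\[
D\sigma_2\big(\Pi+O(e)\big)=\Pi+O(e)+O(D\sigma_3).
\]
With Step 2, this yields $|D\sigma_2-1|\le Ce(1+D\sigma_2)$. For small $e$ we deduce $D\sigma_2\le2$, and then $|D\sigma_2-1|+D\sigma_3\le Ce$. Finally, $\nu\sigma_2=D\sigma_2/\hat\lambda=\mu+O(e)$ by Step 1. Thus $\delta\le Ce$. \hfill$\Box$

\section{Proof of Theorem \ref{T2}}

In this section we use the scaling \eqref{scale} with small $\ep$, and constants may depend on $J$. Direct calculation gives
\[
|D\sigma_2-1|+D\sigma_3=\rho(\ep),\qquad|\nu\sigma_2-\mu|\le\mu\rho(\ep).
\]
Therefore
\begin{equation}\label{dr}
\rho(1)\ep\le\rho(\ep)\le\delta\le(1+\mu)\rho(\ep).
\end{equation}
We write $\|E_{s,t}\|$ for the operator norm from $X_s$ to $X_t$.

\begin{proposition}\label{smooth}
If $I(t)$ is admissible, then $\|E_{s,t}\|\le C\delta/\sqrt{t-s}$ for $0\le s<t\le T$.
\end{proposition}

{\bf Proof of Theorem \ref{T2}} (assuming Proposition \ref{smooth}): The lower bound follows from Theorem \ref{T1}(ii) and \eqref{dr}.

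For the upper bounds, the second term in \eqref{D2} is $O(\delta)$ by Proposition \ref{smooth}. Propositions \ref{lin} and \ref{smooth}, Lemma \ref{heat} and \eqref{K} give
\[
\|E_{0,t}v_0\|+\|(\cK-1)P_{0,t}v_0\|\le C\min\{\delta/\sqrt t,\ \omega_0(\delta)\}.
\]
By Gronwall's inequality and \eqref{Kw}, the hypothesis \eqref{hyp} holds both with $(\theta,\eta)=(0,C\delta)$ and with $(\theta,\eta)=(1,C\omega_0(\delta))$. Proposition \ref{red} and \eqref{dr} complete the proof. \hfill$\Box$
\medskip

We prove Proposition \ref{smooth} by absorption, in the spirit of inductive proofs of the Berry--Esseen theorem such as \cite{Bol}. The first ingredient is qualitative.

\begin{lemma}\label{qual}
For each $\kappa>0$ there is $N_\kappa$ such that $\|E_{s,t}\|\le\kappa$ whenever $t-s\ge N_\kappa\delta^2$.
\end{lemma}

\begin{proof}
Let $S(t)$ and $S_\ep(t)$ be the semigroups generated on $\R$ by $\partial_{xx}$ and $\cL$. The latter is convolution with the law of $\ep\,\xi_{t/\ep^2}$, where $\xi$ is the compound Poisson process with L\'evy density $C_*J$. Both convolution kernels have mean $0$ and variance $2t$.

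We use Prokhorov's theorem \cite{Pro}: normalised sums of independent, identically distributed variables converge to the normal law in total variation, provided their law has finite variance and a nonzero absolutely continuous part. This applies to $\xi_n$ for integers $n$. It extends to real $r$, since $\xi_r-\xi_{\lfloor r\rfloor}$ is independent of $\xi_{\lfloor r\rfloor}$ and has variance at most $2$. Hence
\[
\|S_\ep(t)-S(t)\|_{L^\infty\to L^\infty}\le\vartheta(t/\ep^2)
\]
for a nonincreasing function $\vartheta$ with $\vartheta(\infty)=0$.

Take $s=0$, $\phi\in X_0$ with $\|\phi\|\le1$, and $\beta\in(0,1)$. Put $\ell=\beta\sqrt t$ and $\tau=\beta^3t$. Write $\phi=\phi_1+\phi_2$ with $\phi_i\in X_0$ and $\|\phi_i\|\le1$, where $\phi_1$ vanishes within distance $\ell$ of $\partial I(0)$, and $\phi_2$ is supported within distance $2\ell$ of $\partial I(0)$. By comparison,
\[
|E_{0,t}\phi_2|\le S(t)|\phi_2|+S_\ep(t)|\phi_2|\le C\beta+\vartheta(t/\ep^2).
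\]

Up to time $\tau$, Chebyshev's inequality bounds $|S\phi_1|$ and $|S_\ep\phi_1|$ outside $I(0)$ by $2\tau/\ell^2=2\beta$. By the maximum principle, $P_{0,\tau}\phi_1$ and $Q_{0,\tau}\phi_1$ lie within $2\beta$ of $S(\tau)\phi_1$ and $S_\ep(\tau)\phi_1$, respectively. So $\|E_{0,\tau}\phi_1\|\le4\beta+\vartheta(\tau/\ep^2)$. Now
\[
E_{0,t}\phi_1=Q_{\tau,t}E_{0,\tau}\phi_1+E_{\tau,t}P_{0,\tau}\phi_1,
\]
and the last term is $O(\delta/\sqrt\tau)$ by Lemma \ref{heat} and Proposition \ref{lin}. Altogether,
\[
\|E_{0,t}\|\le C\beta+2\vartheta(\beta^3t/\ep^2)+C\delta(\beta^3t)^{-1/2}.
\]
In view of \eqref{dr}, it suffices to choose first $\beta$ small and then $N_\kappa$ large.
\end{proof}

The second ingredient shows that errors made at early times decay. Set
\[
\Gamma:=\delta+\sup_{0\le s<t\le T}\sqrt{t-s}\,\|E_{s,t}\|\le\delta+2\sqrt T .
\]

\begin{lemma}\label{decay}
There are $\gamma\in(0,1)$ and $C_2$ such that, for $0\le s<s+\tau\le s+t\le T$,
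\[
\|P_{s+\tau,s+t}E_{s,s+\tau}\|\le C_2\Gamma(\tau/t)^{\gamma/2}t^{-1/2}+C_2\delta .
\]
\end{lemma}

\begin{proof}
Take $s=0$ and $\phi\in X_0$ with $\|\phi\|\le1$. Write $q(t)=Q_{0,t}\phi$, $p(t)=P_{0,t}\phi$ and $e=q-p$.

{\bf Step 1.} We decompose $e(\tau)$. Integrating the two equations in time gives, on $I(0)$,
\[
e(\tau)=Y''+\int_0^\tau\cF q\,dt',\qquad Y:=\int_0^\tau(\cK e+\cK p-p)\,dt' .
\]
By \eqref{K}, Lemma \ref{heat} and the definition of $\Gamma$, we have $|Y|\le C\Gamma\sqrt\tau$ and $|Y''|\le C\Gamma/\sqrt\tau$ on $I(0)$. By interpolation, $|Y'|\le C\Gamma$ there.

Let $\ell=h_0\sqrt{\tau/T}$. Choose $\chi\in C_c^\infty(I(0))$ equal to $1$ at the points of $I(0)$ at distance at least $\ell$ from $\partial I(0)$, with $|\chi^{(k)}|\le C\ell^{-k}$ for $k\le2$. For $t\ge\tau$, put $y(t):=S(t-\tau)(\chi Y)''$. Then
\begin{equation}\label{y}
\|y(t)\|\le C\Gamma\min\Big\{\frac1{\sqrt\tau},\frac{\sqrt\tau}{t-\tau}\Big\}\le C\Gamma\frac{\sqrt\tau}t .
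\end{equation}
The difference $e(\tau)-y(\tau)$ is $O(\delta)$ at the points of $I(0)$ just mentioned. It is $O(\Gamma/\sqrt\tau)$ on the rest of $I(\tau)$, which lies within $C\sqrt\tau$ of $\partial I(0)$.

{\bf Step 2.} We construct an upper solution. Let $\psi(\xi):=\xi+A+1+e^{A^2}-e^{-A\xi}$. For $\xi\ge-A$, we have $1\le\psi\le C(1+|\xi|)$ and, since $A\ge2$,
\[
\psi''-\tfrac\xi2\psi'=-A\big(A+\tfrac\xi2\big)e^{-A\xi}-\tfrac\xi2\le-c(1+|\xi|).
\]
So $\psi''-\frac\xi2\psi'+\frac\gamma2\psi\le0$ on $[-A,\infty)$ for some $\gamma\in(0,1)$. Define
\[
V_b(t,x):=t^{-(1+\gamma)/2}e^{-\xi^2/4}\psi(\xi),\qquad\xi=\frac{b(0)-x}{\sqrt t},
\]
and define $V_a$ in the same way with $\xi=(x-a(0))/\sqrt t$. By admissibility, $\xi\ge-A$ in $I(t)$. Hence
\[
(\partial_t-\partial_{xx})V_b=-t^{-(3+\gamma)/2}e^{-\xi^2/4}\big(\psi''-\tfrac\xi2\psi'+\tfrac\gamma2\psi\big)\ge0\quad\text{in }I(t),
\]
and likewise for $V_a$. The sum $V_a+V_b$ is at most $Ct^{-(1+\gamma)/2}$ on $\overline{I(t)}$. It is at least $ct^{-(1+\gamma)/2}$ at those points of $\overline{I(t)}$ that are within $C\sqrt t$ of $\partial I(0)$, and these include $\partial I(t)$.

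{\bf Step 3.} For $t>\tau$, the function $P_{\tau,t}e(\tau)-y(t)$ solves the heat equation in $I(t)$. By Steps 1 and 2, its initial and lateral values are bounded in absolute value by
\[
C\delta+C\Gamma\tau^{\gamma/2}(V_a+V_b).
\]
The maximum principle extends this bound to $I(t)$. Together with \eqref{y}, it proves the lemma.
\end{proof}

{\bf Proof of Proposition \ref{smooth}:} We estimate $\sqrt t\,\|E_{0,t}\|$; other initial times are treated in the same way. For $\tau=\beta t$ with $\beta\in(0,\frac12]$,
\[
E_{0,t}=E_{\tau,t}P_{0,\tau}+E_{\tau,t}E_{0,\tau}+P_{\tau,t}E_{0,\tau}.
\]
We bound the first term by Proposition \ref{lin} and Lemma \ref{heat}, and the third by Lemma \ref{decay}. This gives
\[
\sqrt t\,\|E_{0,t}\|\le C\beta^{-1/2}\delta+\big(\beta^{-1/2}\|E_{\tau,t}\|+C_2\beta^{\gamma/2}\big)\Gamma .
\]
Fix $\beta$ with $C_2\beta^{\gamma/2}\le\frac14$, and put $\kappa=\frac14\sqrt\beta$. If $t\ge2N_\kappa\delta^2$, Lemma \ref{qual} bounds the right side by $C\delta+\frac12\Gamma$. If $t<2N_\kappa\delta^2$, then $\sqrt t\,\|E_{0,t}\|\le2\sqrt t\le C\delta$. Hence $\Gamma\le C\delta+\frac12\Gamma$. Since $\Gamma$ is finite, $\Gamma\le C\delta$. \hfill$\Box$

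\section{Proof of Theorem \ref{T3}}

For small $\ep$, the modified problem has a unique global positive solution $(u,a,b)$ by \cite[Theorem 2.1]{DN}. Put $\ell=\sqrt\ep$ and $N=\Lip v_0$. Condition \eqref{mod} can be written as
\begin{equation}\label{mod2}
\lambda b'(t)=\frac1\ell\int_0^1k(s)\,u(t,b(t)-\ell-\ep s)\,ds,\qquad k(s):=C_0\int_s^1J,
\end{equation}
where $\int_0^1k=1$.

The function $Ne^{Lt}(b(t)+\ep-x)_+$ is an upper solution of the equation for $u$, because $\cL$ annihilates it in $I(t)$. So \eqref{mod2} gives $0<b'\le C$, and similarly $0<-a'\le C$. Thus $I(t)$ is admissible.

Let $w$ solve \eqref{w}. By \eqref{D1} and Lemma \ref{heat}, $\Lip w\le C$. Formula \eqref{D2} and Propositions \ref{lin} and \ref{smooth} do not involve the front law, and $\rho(\ep)\le C\ep$. They give $\|u-w\|\le C\ep$. Hence \eqref{mod2} becomes
\[
\lambda b'(t)=\ell^{-1}w(t,b(t)-\ell)+O(\ell).
\]
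Testing \eqref{w} with $\phi=\ell^{-1}(x-b(t)+\ell)_+$ yields
\[
\frac d{dt}\int\phi w=-H'+\frac{w(t,b-\ell)}\ell-\frac{b'}\ell\int_{b-\ell}^bw\,dx+\int\phi f(w).
\]
Since $w\le C(b-x)$ in $I(t)$, we have $\int\phi w=O(\ell^2)$, and the last two terms are $O(\ell)$. It follows that
\[
|H-\lambda(b-h_0)|\le C(\ell t+\ell^2).
\]
The left side is also at most $Ct$, and $\min\{t,\ell^2\}\le\ell\sqrt t$. So it is at most $C\ell\sqrt t$. The same argument applies at $a$. Proposition \ref{stab}, with $\theta=1$ and $\eta=C\sqrt\ep$, now gives $\cE\le C\sqrt\ep$ on $[0,T]$. \hfill$\Box$

\end{document}
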